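\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frl}{\mathfrak l}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frv}{\mathfrak v}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\caO}{\mathcal O}
\newcommand{\caP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\per}{per}

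\begin{document}
\title[matching real and $p$-adic orbits]{When do the orbits on a graded Lie algebra match orbits of a symmetric subgroup?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral semisimple element $\lambda$ of a complex reductive Lie algebra determines a space of $p$-adic Langlands parameters and a space of real ones. We decide, in every type and for every $\lambda$, whether the first can be embedded in the second so that each orbit becomes a normal slice in an orbit of a symmetric subgroup. This is possible exactly when the labeled Dynkin diagram of $\lambda$ avoids fourteen subdiagrams, all of type $F_4$, $E_6$, $E_7$ or $E_8$. The embedding identifies the Kazhdan--Lusztig polynomials of the two sides.
\end{abstract}

\maketitle

\section{introduction}

Our main result compares two families of orbits, and can be stated without any representation theory. Let $G$ be a complex connected reductive group with maximal torus $T$, and let $\lambda\in\mathrm{Lie}(T)$ be dominant and integral. Write $\frg_k$ for the $k$-eigenspace of $\ad\lambda$. The centralizer $L$ of $\lambda$ has finitely many orbits on $\frg_{-1}$. Let $P$ be the parabolic subgroup with Lie algebra $\bigoplus_{k\ge0}\frg_k$, and let $o$ be the base point of $\caP=G/P$. The identity component $K$ of the centralizer of $\exp(i\pi\lambda)$ has finitely many orbits on $\caP$.

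Call an $L$-equivariant morphism $\epsilon:\frg_{-1}\to\caP$ with $\epsilon(0)=o$ a \emph{matching} if, for every $L$ orbit $\caO$, the $K$ orbit $Q_\caO=K\cdot\epsilon(\caO)$ satisfies
\begin{equation}\label{e:dim}
\dim Q_\caO=\dim (K\cdot o)+\dim\caO .
\end{equation}
This one condition implies that
\begin{equation}\label{e:closure}
Q_{\caO'}\subset\ol{Q_\caO}\quad\text{iff}\quad\caO'\subset\ol\caO,
\end{equation}
and that the two closures have the same singularities. In particular the local intersection cohomology polynomials satisfy
\begin{equation}\label{e:poly}
p_{\caO',\caO}=p_{Q_{\caO'},Q_\caO},
\end{equation}
where the right side is a Kazhdan--Lusztig--Vogan polynomial.

Label each node $\al$ of the Dynkin diagram by $\al(\lambda)$. Using Bourbaki's numbering, write $X_n\{i,j,\dots\}$ for the diagram of type $X_n$ with label $1$ at the listed nodes and label $0$ at all others. We prove that \emph{a matching exists if and only if none of the following occurs as a labeled subdiagram}:
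\begin{equation}\label{e:list}
\begin{gathered}
F_4\{2\},\quad E_6\{4\},\quad E_7\{3\},\quad E_7\{5\},\quad E_8\{2\},\quad E_8\{6\},\quad E_8\{7\},\\
E_7\{1,4,7\},\quad E_7\{1,2,6\},\quad E_8\{1,6\},\quad E_8\{3,7\},\\
E_8\{1,2,7\},\quad E_8\{1,4,8\},\quad E_8\{1,5,8\}.
\end{gathered}
\end{equation}
Thus every $\lambda$ has a matching in the classical types and in $G_2$, and there is exactly one exception in each of $F_4$ and $E_6$. Matchings are constructed in Proposition \ref{p:exist} and excluded in Proposition \ref{p:none}. The full statement, with local systems, is Theorem \ref{t:main}.

The interest of \eqref{e:poly} lies on the Langlands dual side. Its left side governs multiplicities in standard modules for a split $p$-adic group \cite{lu}, and its right side does the same for a split real group \cite{abv}. For $\mathrm{GL}(n)$, the map $x\mapsto 1+x$ was used by Zelevinsky \cite{zel} for Schubert varieties and by Ciubotaru and Trapa \cite{ct} for $K$ orbits. Barchini and Trapa \cite[Theorem 3.4]{bt1} treated all types for $\lambda=\rho^\vee$, using an ordered product of exponentials. We take from them that form of $\epsilon$, the dimension bound in Lemma \ref{l:product}, and the passage from \eqref{e:dim} to \eqref{e:poly}. A comparison going in the opposite direction, between groups of different ranks, is given in \cite{dhxz}.

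The closest earlier work is the sequel \cite{bt2}. Its Theorem 3.1 is stated for singular $\lambda$ and any order of the factors, under the hypothesis that each irreducible summand of $\frg_{-1}$ is an abelian subalgebra. A separate argument there concerns two-step nilradicals. Two points about the arXiv version of that paper bear on ours. First, the hypothesis is said to hold for all classical groups, but it fails, for instance, for $\mathrm{Sp}(6)$ and $\lambda=(2,1,0)$. Second, the dimension formula \cite[Proposition 4.3]{bt2} does not hold in the generality stated. It fails for some orders in $\mathrm{GL}(8)$ (Example \ref{ex:gl8}), and for every order in $E_7\{1,2,6\}$, although the hypothesis is satisfied there. We therefore use no result of \cite{bt2}. The case $\lambda=\rho^\vee$ of \cite{bt1} is not affected.

Our method is to convert \eqref{e:dim} into an identity on the variety of commuting pairs in $\frg_{-1}\times\frg_1$ (Lemma \ref{l:conormal}). The same identity verifies the construction and produces obstructions to arbitrary equivariant maps. The projection $\pi$ used for this is analogous to one in Achar and Henderson's work on the affine Grassmannian \cite{ah}.

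\section{matching of orbits}\label{s:orbits}

\subsection{A criterion}
Let $\theta$ be conjugation by $\exp(i\pi\lambda)$. Its eigenspaces are $\frk=\bigoplus\frg_{2k}$ and $\frs=\bigoplus\frg_{2k+1}$. Fix a nondegenerate invariant form $\kappa$ on $\frg$. A root $\beta$ has \emph{level} $\beta(\lambda)$. Let $\bar U$ be the unipotent radical of the parabolic opposite to $P$, and set
\[
\Omega=\bar U\cdot o,\qquad N=\bar U^\theta,\qquad d=\dim N=\dim K\cdot o,\qquad \frv=\frg_{-1}\oplus\frg_{-3}\oplus\cdots.
\]
The map $(n,X)\mapsto ne^X\cdot o$ is an isomorphism $N\times\frv\to\Omega$; one recovers $X$ from $u=ne^X$ by $\theta(u)^{-1}u=e^{2X}$. Let $\pi:\Omega\to\frg_{-1}$ send $u\cdot o$ to the component of $\log u$ in $\frg_{-1}$. It is $L$-equivariant and $N$-invariant, and is a homomorphism on $\bar U$. A \emph{commuting pair} is a pair $(x,\xi)\in\frg_{-1}\times\frg_1$ with $[x,\xi]=0$.

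\begin{lemma}\label{l:conormal}
Let $u\in\bar U$, $x=\pi(u\cdot o)$ and $Q=Ku\cdot o$. Consider the condition
\begin{equation}\label{e:crit}
\Ad(u)\xi\in\frs\quad\text{for every commuting pair }(x,\xi).
\end{equation}
\begin{enumerate}
\item[(a)] We have $\dim Q\ge d+\dim L\cdot x$, and equality implies \eqref{e:crit}.
\item[(b)] If \eqref{e:crit} holds and $T_{u\cdot o}Q\cap\ker d\pi$ has dimension $d$, then equality holds.
\item[(c)] If $u=e^X$ with $X\in\frv$, then $\Ad(u)\xi\in\frs$ iff $[X,\xi]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The covector $\kappa(\xi,d\pi(\cdot))$ at $u\cdot o$ takes the value $\kappa(\Ad(u)\xi,Z)$ on the vector field of $Z\in\frg$. So it annihilates $T_{u\cdot o}Q$ iff $\Ad(u)\xi\in\frs$. The $\xi$ commuting with $x$ form the annihilator of $[\frl,x]$. Hence \eqref{e:crit} says that $d\pi(T_{u\cdot o}Q)\subset[\frl,x]$, which gives (b).

The orbit $NLu\cdot o$ maps onto $L\cdot x$, and $N$ acts freely on the fibers. This gives the inequality in (a). If equality holds, that orbit is open in $Q$, and the inclusion of tangent spaces follows.

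For (c), the $\frk$-component of $e^{\ad X}\xi$ is $\sinh(\ad X)\xi$, and $\sinh(\ad X)$ is $\ad X$ times an invertible operator commuting with it.
\end{proof}

\begin{lemma}\label{l:exp}
For $X\in\frv$, the number $\dim Ke^X\cdot o-d$ is the rank of
\begin{equation}\label{e:tanh}
\tanh(\ad X):\frk\cap\frp\longrightarrow\frs/(\frs\cap\frp).
\end{equation}
For $x\in\frg_{-1}$, we have $\dim Ke^x\cdot o=d+\dim L\cdot x$ iff $(\ad x)^5\frg_2=0$.
\end{lemma}

\begin{proof}
The space $e^{-\ad X}\frk$ is the graph of $-\tanh(\ad X):\frk\to\frs$. Its intersection with $\frp$ is therefore isomorphic to the kernel of \eqref{e:tanh}. This proves the first claim.

Now split $\frg$ into graded Jordan strings for $\ad x$. Only strings through the levels $0$ and $-1$ contribute to the rank, and there are $\dim L\cdot x$ of them. Such a string contributes exactly one unless it contains both levels $2$ and $-3$. In that case it contributes at least two, since $\tanh z=z-\frac13z^3+\frac2{15}z^5-\cdots$ and $\frac2{15}\ne\frac19$.
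\end{proof}

If $X$ lies in a standard Levi subalgebra $\frg'\supset\frl$, the two nilradicals complementary to $\frg'$ do not contribute to \eqref{e:tanh}. So the rank can be computed in $\frg'$, one simple factor at a time. In constructing a matching we may therefore delete the nodes with label at least $2$ and treat the remaining components separately. For the rest of this section, $\frg$ is simple and all labels are $0$ or $1$.

A \emph{block} is a connected component of the set of nodes labeled $0$. Blocks correspond to the simple ideals of $\frl$. For a node $\al$ labeled $1$, let $D(\al)$ be the union of $\al$ and the adjacent blocks. The \emph{step} of $\al$ is its coefficient in the highest root of $D(\al)$. We have $\frg_{-1}=\bigoplus_\al\frg_{-1}^\al$, where the \emph{piece} $\frg_{-1}^\al$ is generated under $L$ by the root space of $-\al$. The pieces are irreducible and pairwise inequivalent \cite{abs}.

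\begin{lemma}\label{l:product}
Order the pieces, and write $x=x_0+\dots+x_n$ accordingly. Suppose that the first has step at most two and the others have step one. Put $u(x)=e^{x_0}\cdots e^{x_n}$. Then $\epsilon(x)=u(x)\cdot o$ is a matching iff $u(x)$ satisfies \eqref{e:crit} for all $x$.
\end{lemma}

\begin{proof}
Necessity is Lemma \ref{l:conormal}(a). For the converse, let $P_i$ be the parabolic generated by $P$ and the $i$th piece, with projection $p_i:\caP\to G/P_i$. Let $Y_0$ be the closure of the union of the orbits $Ke^{x_0}\cdot o$. By Lemma \ref{l:exp}, applied in the Levi factor of $P_0$, its dimension is $d$ plus that of the first piece.

Put $Y_i=p_i^{-1}p_i(Y_{i-1})$. For $i\ge1$, the fibers of $p_i$ have the dimension of the $i$th piece. So $Y_n$ is irreducible, $K$-stable, and of dimension at most $d+\dim\frg_{-1}$. It contains $N\epsilon(\frg_{-1})\simeq N\times\frg_{-1}$, which is closed in $\Omega$. Thus $Y_n\cap\Omega=N\epsilon(\frg_{-1})$. On this variety $\ker d\pi$ is tangent to the $N$ orbits, so Lemma \ref{l:conormal}(b) applies.
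\end{proof}

\subsection{Arms}
Let $(x,\xi)$ be a commuting pair, with components $x_\al$ and $\xi_\al$. Put $\mu_\al=[x_\al,\xi_\al]$. For $\al\ne\beta$ we have $[x_\al,\xi_\beta]=0$, so $\sum\mu_\al=0$. Pairing this equation with the center of $\frl$ gives
\begin{equation}\label{e:trace}
\kappa(x_\al,\xi_\al)=0 .
\end{equation}
Hence $\mu_\al$ lies in the sum of the simple ideals given by the blocks adjacent to $\al$.

An \emph{arm} is a subdiagram of type $A$ that begins with a possibly empty block, its \emph{base}, and continues with a node labeled $1$. We require that every edge leaving the arm either issues from the base or, if the base is empty, joins the first node to a node labeled $1$. The subalgebra of an arm $a$ is $\fsl(V_0\oplus\dots\oplus V_r)$. Its base gives $\fsl(V_0)$, and its components of $x$ are maps $y_i:V_{i-1}\to V_i$. Put
\[
y=\textstyle\sum y_i,\qquad u_a=e^{y_1}\cdots e^{y_r}=1+y,\qquad m_a=\sum_{\al\in a}\mu_\al .
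\]

\begin{lemma}\label{l:arm}
The element $m_a$ lies in $\fsl(V_0)$ and has rank at most $\dim V_1$. Moreover $\Ad(u_a)\xi=\xi+m_a$.
\end{lemma}

\begin{proof}
The blocks of $a$ other than the base are adjacent only to nodes of $a$. So $m_a\in\fsl(V_0)$, and as an endomorphism of $V_0$ it factors through $y_1$. Let $\eta$ be the part of $\xi$ belonging to $a$. Since $[y,\eta]=m_a$ and $m_ay=0$,
\[
(1+y)\eta(1+y)^{-1}=\eta+m_a(1+y)^{-1}=\eta+m_a .
\]
The rest of $\xi$ commutes with $y$.
\end{proof}

We shall take $u(x)=e^{x_0}u'$, where $x_0$ belongs to a distinguished node $\delta$, the \emph{core}. Write $\mu_0=\mu_\delta$. The factor $u'$ will satisfy
\begin{equation}\label{e:z}
\Ad(u')\xi=\xi-\mu_0+z\quad\text{for some }z\in\frg_{-1}.
\end{equation}
Then \eqref{e:crit} follows from the two conditions
\begin{equation}\label{e:two}
(\ad x_0)^2\mu_0=0,\qquad[x_0,z]=0,
\end{equation}
because they give $\Ad(u(x))\xi=\xi-\frac12[x_0,\mu_0]+z$. The first condition is automatic if $\delta$ has step one.

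\subsection{Cores of step two}
In the next three lemmas, $\frg$ is simple, $\frg_k=0$ for $|k|>2$, $x\in\frg_{-1}$, and $\mu=[x,\xi]$ with $\xi\in\frg_1$. They will be applied to the subalgebra of $D(\delta)$.

\begin{lemma}\label{l:classical}
Suppose $\frg$ is orthogonal or symplectic, with standard module graded as $V\oplus W\oplus V^*$. Write $\mu_V$ and $\mu_W$ for the restrictions of $\mu$. Then $(\ad x)^2\mu=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu_V=0$ or $\mu_W=0$;
\item[(b)] $\frg$ is orthogonal, $\dim V=2$, and $\mu_W$ kills a nonzero vector of $x(V)$;
\item[(c)] $\frg$ is orthogonal, $\dim V=2$, and $\mu_W^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x^3=0$, expanding $(\ad x)^3\xi$ gives
\[
x^2\mu-2x\mu x+\mu x^2=(\ad x)^2\mu=-3x\mu x .
\]
The product $x\mu x$ involves only $\mu_W$, and $x^2\mu+\mu x^2$ involves only $\mu_V$. This proves (a).

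In the orthogonal case, $x\mu x$ is the pullback to $V$ of the skew form $\langle\cdot,\mu_W\cdot\rangle$. A degenerate skew form on a plane is zero, which proves (b).

For (c), we may assume $\mu_W\neq0$. We have $\mu_W\in x(V)\wedge W$, so $\mu_W$ maps $x(V)^\perp$ into $x(V)$. If it kills $x(V)^\perp$, then $\im\mu_W\subset x(V)$. In either case $x(V)$ meets $\im\mu_W\subset\ker\mu_W$ nontrivially, and (b) applies.
\end{proof}

\begin{lemma}\label{l:minimal}
If $\frg$ is simply laced and $\mu$ lies in the minimal nilpotent orbit, then $(\ad x)^2\mu=0$.
\end{lemma}

\begin{proof}
Suppose not. Choose an $\fsl_2$-triple $(e,h,f)$ with $f=x$, $h\in\frg_0$ and $e\in\frg_1$ \cite{vi}. The element $\nu=\lambda-h/2$ centralizes it. On an irreducible $\fsl_2$-module running from level $i$ down to level $j$, the eigenvalue of $\nu$ is $(i+j)/2$. The vector $\mu$ lies in the sum of the modules that contain levels $1$ and $0$, and it has a nonzero component in one that reaches level $-2$.

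Let $m$ be the component of $\mu$ of lowest $\nu$-eigenvalue. It is a limit of multiples of conjugates of $\mu$, so it is again minimal nilpotent. There are two possibilities:
\begin{enumerate}
\item[(i)] $m$ has $h$-weight $1$ and lies in a sum of four-dimensional modules;
\item[(ii)] $m$ has $h$-weight $0$ and $m=m'+m''$, where $m'\neq0$ lies in a sum of five-dimensional modules and $m''$ in a sum of three-dimensional ones.
\end{enumerate}
Choose a compact form for which $e^*=f$. Normalize the Hermitian form so that $(n,[n,n^*],n^*)$ is an $\fsl_2$-triple for each minimal nilpotent unit vector $n$. Take $\|m\|=1$ and put
\[
t=\|[e,m]\|^2,\qquad R=\|[e,[e,m]]\|^2 .
\]
In case (i), $t=3$ and $R=0$. In case (ii), $t=2+4\|m'\|^2$ and $R=24\|m'\|^2$, so $R=6(t-2)>0$. Both contradict the inequality
\begin{equation}\label{e:ineq}
R\ge8(t-2),
\end{equation}
which we now prove.

We first claim that $|\langle e,n\rangle|^2\le2$ for every minimal nilpotent unit vector $n$ of $h$-weight $2$. Decompose $e=cn+e^{(1)}+e^{(0)}+e^{(-1)}$ into eigenvectors of $[n,n^*]$. Pairing $[n,n^*]$ with $h=[e,e^*]$ gives
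\[
2=2|c|^2+\|e^{(1)}\|^2-\|e^{(-1)}\|^2 .
\]
So $w=[e,n]=[e^{(-1)},n]$ satisfies $\|w\|^2\ge2|c|^2-2$, and we may assume $w\neq0$. As $w$ has the maximal possible $h$-weight $4$, we have $\|[f,w]\|^2=4\|w\|^2$. The components of $[f,w]$ of $[n,n^*]$-weights $2$ and $-1$ have squared norms $\|w\|^4$ and $|c|^2\|w\|^2$. Thus $\|w\|^2+|c|^2\le4$, and the claim follows.

Now decompose $e$ under $H=[m,m^*]$. Only the weights $0$ and $\pm1$ occur. If $e_-$ is the component of weight $-1$, then $[e,m]=[e_-,m]$ and $t=\|e_-\|^2$. The joint eigenspace $\mathfrak a$ on which $(h,H)=(2,-1)$ is abelian, since the $(-2)$-eigenspace of $H$ is $\C m^*$. So $\mathfrak a^*\oplus[\mathfrak a,\mathfrak a^*]\oplus\mathfrak a$ is of Hermitian type. By Harish-Chandra's theorem on strongly orthogonal roots \cite[Ch.~VIII, \S7]{he}, we can write $e_-=\sum c_in_i$. Here the $n_i\in\mathfrak a$ are unit root vectors for mutually orthogonal roots of a Cartan subalgebra containing $h$ and $H$.

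The vectors $[n_i,[n_j,m]]$ with $i<j$ are orthonormal, and $(\ad n_i)^2m=0$. The component of $(\ad e)^2m$ of $H$-weight zero is $(\ad e_-)^2m$. Putting $s_i=|c_i|^2$, we get $R\ge4\sum_{i<j}s_is_j$. Finally, $\sum s_i=t$, and $s_i\le2$ by the claim. Therefore
\[
0\le\prod_i\Big(1-\frac{s_i}2\Big)\le1-\frac t2+\frac14\sum_{i<j}s_is_j ,
\]
which gives \eqref{e:ineq}.
\end{proof}

\begin{lemma}\label{l:three}
In $E_6\{2\}$, where $\frg_{-1}=\Lambda^3\C^6$, suppose that $\mu\in\fsl_6$ has rank at most two. Then $(\ad x)^2\mu=0$.
\end{lemma}

\begin{proof}
Let $Y$ span $\frg_2$, and put $A=(\ad x)^2Y\in\fsl_6$. We must show that $\mathrm{tr}(\mu A)=0$. Note that $A$ commutes with the stabilizer of $x$ in $\fsl_6$, while $\mu$ is orthogonal to that stabilizer.

There are five orbits of trivectors in dimension six \cite{gu}. In the three smallest, $x$ is a sum of at most two orthogonal root vectors, so $(\ad x)^3=0$. For the open orbit, the stabilizer is $\fsl_3\oplus\fsl_3$. So $A$ is block diagonal, and the diagonal blocks of $\mu$ are scalar.

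For the remaining orbit, write $\C^6=\C^3\otimes\C^2$. The stabilizer contains $\fsl_3\otimes1$ and $\fsl_3\otimes n$ for a nonzero nilpotent $n$. So $A\in\C(1\otimes n)$, and the $3\times3$ block of $\mu$ that pairs with it is scalar. In both cases the scalar blocks vanish, because $\mu$ has rank at most two.
\end{proof}

\subsection{Construction}

\begin{prop}\label{p:exist}
If the labeled diagram has no subdiagram in the list \eqref{e:list}, then a matching exists.
\end{prop}

\begin{proof}
The coefficients of the highest roots show that a node of step at least three produces a subdiagram in \eqref{e:list}, except in $G_2\{1\}$ and $F_4\{3\}$. In $G_2\{1\}$, each nonzero $x$ is conjugate to a short root vector, so $(\ad x)^4=0$. In $F_4\{3\}$, the open orbit in $\C^3\otimes\C^2$ contains a regular nilpotent of the subalgebra with simple roots $\al_2+\al_3$ and $\al_3+\al_4$. Its neutral element is twice a coroot, so $(\ad x)^5=0$. In both cases $x\mapsto e^x\cdot o$ is a matching by Lemma \ref{l:exp}.

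Assume now that all steps are at most two and that some label is $1$. Choose the core $\delta$ as follows. In type $A$, take the first node labeled $1$. In other types, take the first available of these:
\begin{itemize}
\item a node labeled $1$ that is the branch node or lies on the multiple bond;
\item a neighbor of the branch node labeled $1$, preferring $\al_2$ in type $E$ and an end node in type $D$;
\item a node adjacent to the block that contains the branch node or the multiple bond.
\end{itemize}
Then one of the following holds.
\begin{enumerate}
\item[(A)] The other nodes labeled $1$ lie on arms, no two of which share a nonempty base.
\item[(B)] The core is an end node next to the branch node, and the other nodes labeled $1$ lie on two arms with a common nonempty base.
\item[(C)] The diagram is $F_4\{1,4\}$; or it is of type $E$, the node $\al_1$ has label $1$, the nodes $\al_2,\dots,\al_{j-1}$ have label $0$, and $\al_j$ has label $1$, for some $j\in\{6,7,8\}$.
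\end{enumerate}
Nodes on arms have step one. By Lemma \ref{l:product}, it suffices to arrange \eqref{e:z} and \eqref{e:two} with all factors of $u'$ of step one.

\smallskip
\emph{Case} (A). Let $u'$ be the product of the $u_a$. Each $u_a$ fixes $m_b$ for $b\ne a$. So Lemma \ref{l:arm} gives \eqref{e:z} with $z=0$ and $\mu_0=-\sum m_a$. We may assume that $\delta$ has step two and that some arm has nonempty base.

Suppose that $D(\delta)$ is classical. Lemma \ref{l:classical}(a) applies unless arms are attached to both $V$ and $W$. (If $\delta$ is the branch node of $D(\delta)=D_4$, take $V$ to be a factor that carries no arm.) Both are attached only in type $E$, when $\al_1$ has label $1$ and either
\begin{itemize}
\item $\delta=\al_4$, with $\al_6$ labeled $0$ and one of $\al_7,\al_8$ labeled $1$; or
\item $\delta=\al_5$, with one of $\al_7,\al_8$ labeled $1$.
\end{itemize}
The first is excluded by $E_7\{1,4,7\}$ and $E_8\{1,4,8\}$. In the second, the exclusion of $E_8\{1,5,8\}$ forces $\al_7$ to have label $1$. Then $\dim V=2$, and $\mu_W$ is the action on $W=\Lambda^2\C^4$ of a traceless matrix of rank at most one. So Lemma \ref{l:classical}(c) applies.

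Suppose that $D(\delta)$ is $E_6$ or $E_7$. There is a single arm. If $\mu_0$ has rank at most one, use Lemma \ref{l:minimal}. Larger rank requires $\dim V_1=2$ and $\dim V_0\geq3$, which leaves only $E_8\{3,7\}$ and $E_8\{2,7\}$. The former is excluded, and Lemma \ref{l:three} handles the latter.

\smallskip
\emph{Case} (B). Here $\delta$ has step one. Name the arms $b$ and $c$, and put $u'=u_bu_c$. If $y$ is the first component of $x$ on $b$, then \eqref{e:z} holds with $z=[y,m_c]$.

Suppose first that the branch node is an end of the common base. Let $b$ be the arm toward $\al_1$ in type $E$, and an arm with just one node beyond the base in type $D$. On $b$, either $r=1$ or $\dim V_1=1$. In both cases the composite $V_1\to V_0\to V_1$ of $\xi$ and $y$ is zero. Hence $[y,m_b]=0$, and so $z=-[y,\mu_0]$.

The core piece is the standard module of the base or its dual, so we may take $x_0$ to be a root vector. Then $(\ad x_0)^2$ kills $y$, and it kills the core component $\xi_0$ by \eqref{e:trace}. Applying it to $[y,\xi_0]=0$ gives $[[x_0,y],\mu_0]=0$. Therefore
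\[
[x_0,[y,\mu_0]]=[[x_0,y],\mu_0]+[y,(\ad x_0)^2\xi_0]=0 .
\]

Otherwise the type is $E$, the nodes $\al_1,\al_2$ have label $1$, and $\al_3,\al_4,\al_5$ have label $0$. Now let $c$ be the arm toward $\al_1$. Since $E_7\{1,2,6\}$ and $E_8\{1,2,7\}$ are excluded, $b$ has $\dim V_1=1$. Write the base as $\fsl(V)$. The components of $x$ adjacent to it are $v\in V$ (on $c$), $\omega=x_0\in\Lambda^2V$, and $\psi=y\in V^*$.

We have $m_c=v\otimes\varphi$ and $m_b=w\otimes\psi$ for some $\varphi\in V^*$ and $w\in V$, with $\psi(w)=0$. Up to a scalar, $[x_0,z]=\psi(v)\,\omega(\varphi,\cdot)$. Also $m_b+m_c=-\mu_0=\omega\eta$ for some $\eta\in\Lambda^2V^*$. Since $\omega\eta\omega$ is skew, so is the form
\[
B(p,q)=p(v)\,\omega(\varphi,q)+p(w)\,\omega(\psi,q)\qquad(p,q\in V^*).
\]
Suppose $\psi(v)\neq0$. Then $B(\psi,\psi)=0$ gives $\omega(\varphi,\psi)=0$, so $B(\cdot,\psi)=0$. Hence $\psi(v)\omega(\varphi,\cdot)=B(\psi,\cdot)=0$, as required.

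\smallskip
\emph{Case} (C). The central block is $\fso(W)$, with $\dim W=2j-4$ in type $E$ and $\dim W=5$ in $F_4$. One adjacent piece is a spin or half-spin module. The other is $W\otimes V$, and the bracket between them is Clifford multiplication. We have $\dim V\le2$, since $E_8\{1,6\}$ is excluded.

Let $s$ be the spinor component of $x$, let $\mu$ be the corresponding $\mu_\al$, and let $\sum w_i\otimes f_i$ be the component of $x$ in $W\otimes V$. Then
\begin{equation}\label{e:mu}
\mu=\textstyle\sum_{i=1}^{\dim V}w_i\wedge w_i'\quad\text{for some }w_i'\in W .
\end{equation}
By \eqref{e:trace}, $\mu$ is orthogonal to the stabilizer of the line $\C s$ in $\fso(W)$.

If $s=0$, then $\mu=0$ and the conditions below are trivial. Otherwise let $\Pi\subset W$ be the annihilator of $s$, and put $\frn=\Pi\wedge\Pi^\perp$. This is the nilradical of the stabilizer of $\Pi$, and it kills $s$. By Igusa's classification \cite{ig} (the case $\dim W=5$ being clear), one of the following holds.
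\begin{enumerate}
\item[(i)] The spinor $s$ is pure, and $\C s$ has the same stabilizer as $\Pi$. Then $\mu\in\frn$.
\item[(ii)] The space $\Pi^\perp/\Pi$ has dimension $8$, and $\C s$ has stabilizer $\mathfrak{gl}(\Pi)\oplus\mathfrak{spin}_7\oplus\frn$. Then $\mu\in\mu_7+\frn$, where $\mu_7$ is in the complement $\C^7$ of $\mathfrak{spin}_7$ in $\fso_8$.
\item[(iii)] $W=J\oplus J^*$ with $J,J^*$ isotropic of dimension $6$, and $s$ has stabilizer $\fsl(J)$ or $\fsp(J)\oplus\Lambda^2_0J$.
\end{enumerate}
In (ii), the rank of $\mu$ is at least that of $\mu_7$. A nonzero $\mu_7$ has rank $8$ unless it is isotropic, in which case it has rank $4$. In the latter case $\im\mu_7$ annihilates $\mu_7s$. To see this, conjugate so that $s$ is a sum of vectors of weights $\pm\frac12(1,1,1,1)$ and $\mu_7s$ has weight $\frac12(1,1,-1,-1)$. Then $\mu_7$ is a combination of $e_1\wedge e_2$ and $e_{-3}\wedge e_{-4}$.

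For $j=6,7$, take the core to be $\al_j$. Put $u'=e^su_a$, where $a$ is the arm beyond $\al_j$, if there is one. Then \eqref{e:z} holds with $z=\frac12[s,\mu]$, and $\mu_W=-\mu$ in the notation of Lemma \ref{l:classical}.

If $\mu\in\frn$, then $z=0$. The core has step one if $\dim V=1$. If $\dim V=2$, use Lemma \ref{l:classical}(c) for $j=6$, where $\mu^2=0$, and Lemma \ref{l:classical}(a) for $j=7$, where there is no arm.

If $\mu\notin\frn$, then $\mu_7\ne0$. By \eqref{e:mu}, $\dim V=2$, both $\mu$ and $\mu_7$ have rank $4$, and $w_1,w_2\in\im\mu\subset\Pi\oplus\im\mu_7$. The last space is isotropic and annihilates $\mu s=\mu_7s$. This gives $[x_0,z]=0$ and $\mu^2=0$, so Lemma \ref{l:classical}(c) completes \eqref{e:two}.

For $j=8$ and for $F_4$, we have $\dim V=1$. Take the spinor node as core, and put $u'=e^{w_1}$. Then \eqref{e:z} holds with $z$ a multiple of $\mu w_1$. By \eqref{e:mu}, $\mu$ has rank at most two and $z\in\mu^2W$. In cases (i) and (ii) we get $\mu\in\frn$. So $[s,\mu]=0$ and $z\in\Pi$, which gives \eqref{e:two}.

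In case (iii) we claim that $\mu^2=0$. If the stabilizer is $\fsl(J)$, the $\mathfrak{gl}(J)$-block of $\mu$ is scalar, hence zero. By rank, $\mu$ then lies in $\Lambda^2J$ or in $\Lambda^2J^*$. For the other stabilizer, the $\Lambda^2J^*$-block is a multiple of the symplectic form, hence zero. The $\mathfrak{gl}(J)$-block is self-adjoint, so it has even rank, and $\mu$ has at least twice that rank. Thus this block vanishes too, and $\mu\in\Lambda^2J$. This proves the claim. So $z=0$, and $\mu$ is zero or minimal nilpotent. Lemma \ref{l:minimal} gives the first condition of \eqref{e:two}.
\end{proof}

\section{obstructions to matching}\label{s:obs}

We return to arbitrary $G$ and $\lambda$, and suppose that $\epsilon$ is a matching. The open set $\epsilon^{-1}(\Omega)$ contains $0$ and is stable under $\exp(\C\lambda)$, so it is all of $\frg_{-1}$. Write
\[
\epsilon(x)\in Ne^{\sigma(x)}\cdot o,\qquad\sigma=\sigma_1+\sigma_3+\cdots,
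\]
where $\sigma_k:\frg_{-1}\to\frg_{-k}$ is $L$-equivariant and homogeneous of degree $k$.

The map $\sigma_1$ is a scalar on each piece. If one of these scalars were zero, $T$-equivariance would make $\sigma$ vanish on a root vector, contrary to \eqref{e:dim}. After composing $\epsilon$ with a central element of $L$, we may therefore assume that $\sigma_1$ is the identity. Lemma \ref{l:conormal} then gives
\begin{equation}\label{e:commute}
[\sigma_3(x),\xi]=0\quad\text{for every commuting pair }(x,\xi).
\end{equation}
If $\frm$ is any Levi subalgebra containing $\mathrm{Lie}(T)$, then $\sigma$ maps $\frm\cap\frg_{-1}$ into $\frm$, equivariantly for $\frl\cap\frm$.

Suppose that $\frg$ is simply laced. Let $(\beta_1,\beta_2,\beta_3)$ be roots of level one forming, in this order, a base of type $A_3$. For vectors $y_i$ in the root spaces of the $-\beta_i$, define the number $t(\beta_1,\beta_2,\beta_3)$ by
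\[
\sigma_3(y_1+y_2+y_3)=t(\beta_1,\beta_2,\beta_3)\,[y_1,[y_2,y_3]].
\]
It is unchanged when the chain is reversed. Moreover,
\begin{equation}\label{e:nonzero}
t(\beta_1,\beta_2,\beta_3)\neq0 .
\end{equation}
Otherwise $\sigma$ would fix $x=y_1+y_2+y_3$. But $x$ is regular in $\fsl_4$, so $(\ad x)^5\frg_2\neq0$, contrary to Lemma \ref{l:exp}.

For a longer chain, write $t_i=t(\beta_i,\beta_{i+1},\beta_{i+2})$. Roots are normalized to have squared length $2$.

\begin{lemma}\label{l:rules}
Let the $\beta_i$ and $\gamma$ be roots of level one.
\begin{enumerate}
\item[(a)] If $(\beta_1,\dots,\beta_5)$ is a chain of type $A_5$ whose inner products with $\gamma$ are $\pm(0,1,0,-1,0)$, then $t_1=t_3$.
\item[(b)] If $(\beta_1,\dots,\beta_6)$ is a chain of type $A_6$ whose inner products with $\gamma$ are $\pm(0,1,0,0,-1,0)$, then $t_4=-2t_3$.
\item[(c)] If $(\beta_0,\beta_1,\beta_2,\beta_3)$ is a base of type $D_4$ with central node $\beta_0$, and its inner products with $\gamma$ are $(0,1,-1,0)$, then $t(\beta_1,\beta_0,\beta_3)=t(\beta_2,\beta_0,\beta_3)$.
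\end{enumerate}
\end{lemma}

\begin{proof}
Let $\frm$ be the simple subalgebra with base $\{\beta_i\}$. The element $x=\sum y_i$, with all $y_i\neq0$, belongs to a principal $\fsl_2$ of $\frm$. By $T$-equivariance, $\sigma_3(x)$ is the sum of the contributions of the $A_3$ subchains.

The root space of $\gamma$ generates an $\frm$-module which, up to duality, is $\Lambda^2\C^6$, $\Lambda^3\C^7$ or $\C^8$ respectively. In each case $\gamma$ has weight zero for the principal $\fsl_2$. So the invariant vector $\xi$ of this $\fsl_2$ has level one. By \eqref{e:commute}, $\sigma_3(x)$ lies in the stabilizer of $\xi$ in $\frm$, which is of type $C_3$, $G_2$ or $B_3$ respectively.

In (a) and (c), this stabilizer is the fixed algebra of a diagram involution permuting the $y_i$, and the assertions follow. In (b), the simple root vectors of $G_2$ are $p=y_1+y_3+y_4+y_6$ and $q=y_2+y_5$. Its level $-3$ is spanned by $[p,[p,q]]=p^2q-2pqp+qp^2$. Hence $(t_1,\dots,t_4)$ is proportional to $(-2,1,1,-2)$.
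\end{proof}

\begin{prop}\label{p:none}
If the labeled diagram has a subdiagram in the list \eqref{e:list}, then no matching exists.
\end{prop}

\begin{proof}
We abbreviate sums of simple roots; for example, $\al_{23445}=\al_2+\al_3+2\al_4+\al_5$. The following table gives bases of Levi subsystems, in Bourbaki's order, with the labeled diagrams that they carry.
\[
\begin{array}{l|l|l}
E_7\{3\},\ E_7\{5\}&\al_4,\al_1,\al_2,\al_{345},\al_6,\al_7&E_6\{4\}\\
E_8\{6\}&\al_4,\al_1,\al_2,\al_{3456},\al_7,\al_8&E_6\{4\}\\
E_8\{2\},\ E_8\{7\}&\al_3,\al_8,\al_1,\al_{2344567},\al_5,\al_6&E_6\{4\}\\
E_8\{1,4,8\}&\al_1,\al_2,\al_3,\al_4,\al_5,\al_6,\al_{78}&E_7\{1,4,7\}\\
E_8\{1,5,8\}&\al_1,\al_2,\al_3,\al_{45},\al_6,\al_7,\al_8&E_7\{1,4,7\}\\
E_8\{3,7\}&\al_{45678},\al_1,\al_2,\al_{34},\al_5,\al_6,\al_7&E_7\{1,4,7\}\\
E_8\{1,2,7\}&\al_1,\al_2,\al_3,\al_4,\al_5,\al_{67},\al_8&E_7\{1,2,6\}
\end{array}
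\]
It therefore suffices to derive a contradiction from a Levi subsystem of one of the five kinds below.

\smallskip
\emph{$E_6\{4\}$ and $F_4\{2\}$.} Consider the roots of level one
\[
\{\al_4,\al_{2345}\}\cup\{\al_{3456},\al_{1234}\}\cup\{\al_{1345}\}\quad\text{and}\quad\{\al_{23},\al_{1234}\}\cup\{\al_{23344}\}
\]
respectively. They are bases of types $2A_2+A_1$ and $\widetilde A_2+A_1$. Let $x$ be a sum of nonzero root vectors for their negatives, and let $h$ be the sum of the positive coroots of the subsystem. No root of level at least three is an integral combination of the base, so $\sigma(x)=x$.

The root $\al_1+\al_2+2\al_3+3\al_4+2\al_5+\al_6$, respectively $\al_1+3\al_2+4\al_3+2\al_4$, has level three and takes the value $5$ on $h$. Thus $(\ad x)^5:\frg_3\to\frg_{-2}$ is nonzero. So is its transpose $\frg_2\to\frg_{-3}$, contrary to Lemma \ref{l:exp}.

\smallskip
\emph{$E_7\{1,4,7\}$ and $E_8\{1,6\}$.} Let $z$ be the $\al_1$-component of $x$. Let $y$ be the $\al_4$-component in the first case and the $\al_6$-component in the second. The part of $\sigma_3$ that is quadratic in $y$ and linear in $z$ is an equivariant map
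\[
S^2(\C^2\otimes\C^2\otimes\C^3)\otimes\C^2\to\C^2\otimes\Lambda^2\C^3,\quad\text{respectively}\quad S^2(8_v\otimes\C^3)\otimes8_s\to8_s\otimes\Lambda^2\C^3 .
\]
In the first map, the two outer copies of $\C^2$ are modules for the block $\{\al_3\}$. By Cauchy's formula, both spaces of maps are one-dimensional. So this part of $\sigma_3$ is $c(\ad y)^2z$ for a constant $c$. Consequently $t=c$ on chains whose roots lie in the pieces $(y,y,z)$, and $t=-2c$ on chains in the pieces $(y,z,y)$.

In $E_7\{1,4,7\}$, apply Lemma \ref{l:rules}(b) to
\[
(\al_{245},\al_{67},\al_{345},\al_1,\al_{23456},\al_4),\qquad\gamma=\al_7 .
\]
Here $t_3=-2c$ and $t_4=c$, so $c=4c$. In $E_8\{1,6\}$, apply Lemma \ref{l:rules}(a) to
\[
(\al_{4567},\al_{1233445},\al_6,\al_{234455678},\al_1),\qquad\gamma=\al_{5678}.
\]
Here $t_1=-2c$ and $t_3=c$. In both cases $c=0$, contrary to \eqref{e:nonzero}.

\smallskip
\emph{$E_7\{1,2,6\}$.} The components $x_1,x_2,x_6$ lie in $V$, $\Lambda^2V$ and $V^*\otimes\C^2$, where $\dim V=4$. The trilinear part of $\sigma_3$ takes values in $\Lambda^2V\otimes\C^2$, and the space of such equivariant maps is two-dimensional. So this part has the form
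\[
a[x_1,[x_2,x_6]]+b[x_2,[x_6,x_1]].
\]
Consider a chain with one root in each piece, and let $\tau_i$ be the value of $t$ when the middle root is in the piece of $\al_i$. Then $\tau_1=-b$, $\tau_2=a$ and $\tau_6=b-a$. (These values also show that the two brackets are independent.) Thus $\tau_1+\tau_2+\tau_6=0$.

Put $\tau=t(\al_{4567},\al_2,\al_{3456})$. Lemma \ref{l:rules}(a), (a) and (c) give, in turn,
\[
\begin{array}{lll}
(\al_2,\al_{3456},\al_1,\al_{23445},\al_{567}),&\gamma=\al_6:&\tau_6=\tau_2,\\
(\al_{4567},\al_2,\al_{3456},\al_1,\al_{23445}),&\gamma=\al_{134}:&\tau=\tau_1,\\
(\al_2,\al_{134},\al_{3456},\al_{4567}),&\gamma=\al_1:&\tau_2=\tau .
\end{array}
\]
So the $\tau_i$ are equal, hence zero. This again contradicts \eqref{e:nonzero}.
\end{proof}

\section{matching of geometric multiplicities}\label{s:klv}

\subsection{Preliminaries}
Let a connected group $H$ act on a variety $X$ with finitely many orbits. Write $\Xi(H,X)$ for the set of pairs consisting of an orbit and an irreducible equivariant local system on it. For $\gamma\in\Xi(H,X)$, let $\per(\gamma)$ be the corresponding simple perverse sheaf, and let $d(\gamma)$ be the dimension of its support. Set
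\[
p_{\psi,\gamma}=\sum_i\big[\mathcal H^{i-d(\gamma)}\per(\gamma):\psi\big]\,q^{i/2},
\]
where the multiplicity is taken after restriction to the orbit of $\psi$. The values at $q=1$ are the entries of the geometric multiplicity matrix.

\subsection{Matching}
Let $\epsilon$ be a matching, normalized as in Section \ref{s:obs}, and put $Y=\bigcup_\caO Q_\caO$. Since $\pi\circ\epsilon$ is the identity, $(n,x)\mapsto n\epsilon(x)$ is a closed embedding of $N\times\frg_{-1}$ in $\Omega$.

The variety $\ol{Q_\caO}\cap\Omega$ is irreducible, because $K$ is connected. It contains the closed subvariety $N\epsilon(\ol\caO)$, which has the same dimension by \eqref{e:dim}. Hence
\begin{equation}\label{e:slice}
\ol{Q_\caO}\cap\Omega=N\epsilon(\ol\caO)\simeq N\times\ol\caO .
\end{equation}
This proves \eqref{e:closure}, and shows that $Q_\caO\cap\Omega\simeq N\times\caO$.

This set is open and dense in the smooth variety $Q_\caO$, and $N$ is an affine space. So $\pi_1(\caO)\to\pi_1(Q_\caO)$ is surjective. Pullback by $\epsilon$ therefore takes distinct irreducible local systems to distinct irreducible ones. As $K$ and $L$ are connected, we obtain an injection
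\[
\Phi:\Xi(K,Y)\longrightarrow\Xi(L,\frg_{-1}).
\]
Intersection complexes and characteristic cycles are compatible with restriction to an open set and with products by an affine space. So \eqref{e:slice} identifies $\per(\gamma)|_\Omega$ with $\C_N[d]\boxtimes\per(\Phi(\gamma))$. Together with Propositions \ref{p:exist} and \ref{p:none}, this proves the main theorem.

\begin{theorem}\label{t:main}
Let $G$ be a complex connected reductive group, and let $\lambda$ be dominant and integral.
\begin{enumerate}
\item[(a)] A matching exists if and only if the labeled Dynkin diagram of $\lambda$ has no subdiagram in the list \eqref{e:list}.
\item[(b)] For any matching, $\caO\mapsto Q_\caO$ is injective and satisfies \eqref{e:closure} and \eqref{e:slice}. The map $\Phi$ is injective, its image contains the trivial local system on every $L$ orbit, and
\[
p_{\psi,\gamma}=p_{\Phi(\psi),\Phi(\gamma)}\qquad\text{for all }\psi,\gamma\in\Xi(K,Y).
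\]
If $\phi$ is not in the image of $\Phi$, then $p_{\phi,\Phi(\gamma)}=0$.
\item[(c)] The conormal bundle of $Q_\caO$ has the same multiplicity in the characteristic cycle of $\per(\gamma)$ as the conormal bundle of $\caO$ has in that of $\per(\Phi(\gamma))$. \qed
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:gl8}
If $\lambda$ is regular there are no blocks, so every $\mu_\al$ vanishes. Then every order of the pieces gives a matching, provided that $x\mapsto u(x)\cdot o$ is defined as in Lemma \ref{l:product}. For $\lambda=\rho^\vee$ this recovers \cite[Theorem 3.4]{bt1}.

For singular $\lambda$ the order matters. Take $G=\mathrm{GL}(8)$ and $\lambda=(4,3,3,2,2,1,1,0)$. Let $x$ have the Jordan strings
\[
a_4\mapsto a_3\mapsto a_2\mapsto a_1,\qquad b_3\mapsto b_2\mapsto b_1\mapsto b_0,
\]
where subscripts are eigenvalues of $\lambda$. The map $\xi$ with $\xi(b_i)=a_{i+1}$ and $\xi(a_i)=0$ commutes with $x$. Number the components $x_1,\dots,x_4$ from the top down, and put $u=e^{x_1}e^{x_3}e^{x_4}e^{x_2}$.

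In $\theta(u)^{-1}u$, the matrix coefficient from $a_4$ to $a_1$ is $0$, while that from $b_3$ to $b_0$ is $2$. So $\theta(u)^{-1}u$ does not commute with $\xi$, which means that $\Ad(u)\xi\notin\frs$. By Lemma \ref{l:conormal}, \eqref{e:dim} fails for this order.
\end{example}

\begin{remark}
Part of the comparison survives for the diagrams in \eqref{e:list}. For any $G$ and $\lambda$, the condition $(\ad x)^5\frg_2=0$ defines a closed $L$-stable subset $Z$ of $\frg_{-1}$. By Lemma \ref{l:exp}, the map $x\mapsto e^x\cdot o$ satisfies \eqref{e:dim} on $Z$. The proofs of parts (b) and (c) of Theorem \ref{t:main} then apply with $Z$ in place of $\frg_{-1}$.
\end{remark}

\begin{remark}
The map $\Phi$ need not be surjective, as \cite[Example 3.5]{bt1} already shows for $\rho^\vee$. We also work throughout with the identity component $K$; see \cite[Remark 3.6]{bt1} for the effect of the other components. Finally, Theorem \ref{t:main}(a) excludes equivariant maps satisfying \eqref{e:dim}. It does not exclude coincidences between individual polynomials that arise in some other way.
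\end{remark}

\end{document}
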